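\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A universal square law for devil's staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $\delta$-H\"older singular function fails to have a finite or infinite derivative on a set of Hausdorff dimension at least $\delta^{2}$. Thus the value found by Darst for the Cantor function is the minimum over the whole H\"older class. For an arbitrary concave modulus of continuity we give an exact criterion in terms of Hausdorff measures, which yields a sharp form of the monotonicity theorem of Goldowsky and Tonelli. We also show that the dimension of a singular measure is a lower bound for the dimension of the image of the non-differentiability set. For singular Gibbs measures of conformal iterated function systems with arbitrary overlaps we compute the dimension of this image and, in a range which includes all singular Bernoulli convolutions supported on an interval, that of the set itself.
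\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a non-atomic Borel probability measure on $[0,1]$, with support $\cL$ and distribution function $F(x):=\mu((-\infty,x])$. This paper is concerned with the sets
\[
\Lambda^{\alpha}:=\Big\{x\in\cL:\ \lim_{y\to x}\frac{|F(y)-F(x)|}{|y-x|^{\alpha}}\ \text{does not exist in }[0,\infty]\Big\},\qquad\alpha>0,
\]
and especially with $\Delta_{\sim}:=\Lambda^{1}$, the set where $F$ has neither a finite nor an infinite derivative. If $\mu$ is singular, then $\Delta_\sim$ is a null set both for $\mu$ and for Lebesgue measure $\lambda$. For the Cantor function, Darst \cite{Da} found that $\dim_H\Delta_\sim=\delta^{2}$ and $\dim_HF(\Delta_\sim)=\delta$, where $\delta=\log2/\log3$. We show that both values are lower bounds for \emph{every} singular $\delta$-H\"older distribution function. The method needs no symbolic description of $\Delta_\sim$, and for this reason it also gives exact formulae for Gibbs measures with overlaps.

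By a \emph{modulus} we mean a continuous, strictly increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$, $\omega(1)=1$ and $\omega(t)/t\to\infty$ as $t\to0$. Let $C^{\omega}$ be the class of $f:[0,1]\to\R$ with $|f(x)-f(y)|=O(\omega(|x-y|))$. The Oskolkov sequence of $\omega$ (see \cite{Os}) is given by $\ell_0:=1$ and
\begin{equation}\label{osk}
\ell_{k+1}:=\max\Big\{t>0:\ \omega(t)\le\frac{\omega(\ell_k)}{2}\ \text{ and }\ \frac{t}{\omega(t)}\le\frac{\ell_k}{2\,\omega(\ell_k)}\Big\}.
\end{equation}
We write $\cH^{h}$ for the Hausdorff measure with gauge $h$, and $\mu\perp\cH^{\alpha}$ if $\mu$ is carried by a set of zero $\alpha$-dimensional Hausdorff measure. For $\alpha=1$ this just says that $\mu$ is singular.

A \emph{conformal system} is a finite family of $C^{1+\epsilon}$ maps $f_a:[0,1]\to[0,1]$, $a\in A$, with $0<|f_a'|<1$ and without a common fixed point. No separation condition is imposed. A \emph{Gibbs measure} for the system is the image under the coding map of a Gibbs measure of a H\"older continuous potential on $A^{\N}$. With $\cD_n$ denoting the family of closed dyadic subintervals of $[0,1]$ of length $2^{-n}$, put
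\[
\tau(q):=\liminf_{n\to\infty}\frac{-1}{n}\log_2\sum_{Q\in\cD_n}\mu(Q)^{q}\qquad\text{and}\qquad s_\alpha:=\inf_{0<q\le1}\big(\alpha q-\tau(q)\big).
\]

\medskip
\noindent\textbf{Main Theorem.}
{\itshape
\begin{enumerate}
\item[\textup{(A)}] For any two moduli $\omega$ and $\phi$ the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $\sum_{k}\phi(\ell_k)/\omega(\ell_k)=\infty$.
\item[\textup{(ii)}] If $f\in C^{\omega}$ satisfies $f'\ge0$ almost everywhere, and has a finite or infinite right derivative outside a set of $\sigma$-finite $\cH^{\phi\circ\omega}$-measure, then $f$ is non-decreasing.
\item[\textup{(iii)}] $\cH^{\phi\circ\omega}(\Delta_\sim)>0$ for every singular $\mu$ with $F\in C^{\omega}$.
\end{enumerate}
In particular, if $\mu$ is singular and $F\in C^{\omega}$, then $\Delta_\sim$ is not $\sigma$-finite for $\cH^{\omega\circ\omega}$.

\smallskip
\item[\textup{(B)}] Let $0<\delta\le\alpha\le1$ and $\mu\perp\cH^{\alpha}$. If the upper local dimension of $\mu$ is at least $\delta$ at $\mu$-almost every point, then
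\[
\dim_HF(\Lambda^{\alpha})\ge\delta/\alpha .
\]
If $F$ is $\delta$-H\"older, then $\dim_H\Lambda^{\alpha}\ge\delta^{2}/\alpha$.

\smallskip
\item[\textup{(C)}] Let $\mu$ be a Gibbs measure for a conformal system, and let $\mu\perp\cH^{\alpha}$. If $\alpha\le1$, then
\begin{equation}\label{range}
\dim_HF(\Lambda^{\alpha})=s_\alpha/\alpha .
\end{equation}
If $s_\alpha<\dim_H\cL$, or if $\alpha\le1$ and $\lambda(\cL)>0$, then
\begin{equation}\label{domain}
\dim_H\Lambda^{\alpha}=s_\alpha .
\end{equation}
\end{enumerate}}

\medskip
\noindent\textbf{Remarks.}

\noindent\textbf{I.} Falconer \cite{Fa04} extended Darst's result to $\delta$-Ahlfors regular measures, for which $\dim_H\Lambda^{\alpha}=\delta^2/\alpha$. Kesseb\"ohmer and Stratmann \cite{KS09} found a pressure formula for strongly separated Gibbs measures whose potential dominates $\alpha$ times the geometric one, and Troscheit \cite{Tr} removed the domination hypothesis. Related families of functions are treated in \cite{KS08,JKPS,Al}, and the introduction of \cite{SYL} reviews the recent literature. These dimension formulae rest on Ahlfors regularity or on a coding without overlaps. Parts (A) and (B) assume no such structure, and (C) allows any overlaps. In the strongly separated case, \eqref{domain} is contained in \cite{Tr}.

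The theorem of Goldowsky and Tonelli (see \cite[Chapter VI]{Sa}) says that a continuous function with $f'\ge0$ almost everywhere is non-decreasing, provided it has a finite or infinite derivative outside a \emph{countable} set. Part (A) determines how large this exceptional set may be once a modulus of continuity is known.

Our starting point is that the rising sun argument of F.~Riesz gives, in every interval, a lower bound for the mass of the points with a small difference quotient. This takes over the role of the gaps of a Cantor set. The bound is then used in the range of $F$, where $\mu$ becomes Lebesgue measure. Several further ingredients are borrowed. Section~\ref{sec:int} is a variant of Falconer's large intersection method \cite{Fa94} and of the mass transference principle of Beresnevich and Velani \cite{BV}, whose extension to open sets \cite{KR,Pe} underlies the proof of (B). Barral and Seuret \cite{BS} used ubiquity in the range to study inverses of Gibbs measures on cookie-cutters. Lemma~\ref{lem:super} adapts the convexity argument of Peres and Solomyak \cite{PS}.

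\medskip
\noindent\textbf{II.} It was asked in \cite{KS09} where $\dim_H\mu$ belongs among the dimensions attached to a devil's staircase, and numerical examples there show that it can lie on either side of $\dim_H\Delta_\sim$. By (B), a general inequality does hold once one passes to the image. For every exact dimensional singular $\mu$,
\begin{equation}\label{hier}
\dim_H\mu\le\dim_HF(\Delta_\sim).
\end{equation}
Hence the part of the graph of $F$ lying over $\Delta_\sim$ has dimension at least $\dim_H\mu$. For the ordinary staircases of \cite{KS09} one has $s_1=\dim_H\cL$, so that $\dim_HF(\Delta_\sim)=\dim_H\cL$.

The dimension of $\mu$ alone gives no bound for $\Delta_\sim$ itself. Indeed, let $\mu_0$ be the Cantor measure. In each basic interval of generation $k$, mark the first and the last basic subinterval of generation $k^2$. Add to $\mu_0$ the mass $(2/5)^k$ on each marked interval, distributed proportionally to $\mu_0$, and normalise. The resulting measure is equivalent to $\mu_0$. Suppose that $x\in\cL$ lies in only finitely many marked intervals. If $3^{-k}<|x-y|\le3^{-k+1}$ with $k$ large, then an interval marked at step $k$ lies between $x$ and $y$. So $F'(x)=\infty$, and it follows that $\dim_H\Delta_\sim=0$.

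\medskip
\noindent\textbf{III.} The Main Theorem takes the following form in three particular situations.

\subsection*{\emph{The H\"older case}}
Let $\omega(t)=t^{\delta}$ with $0<\delta<1$, and put $h(t):=\phi(t^{\delta})$. Here $(\ell_k)$ is geometric, and (i) becomes
\[
\int_0^1\frac{h(t)}{t^{\delta^{2}}}\,\frac{dt}{t}=\infty .
\]
Let $f$ be any non-constant $\delta$-H\"older function with $f'=0$ almost everywhere, monotone or not. Applying (ii) to $f$ and $-f$, we see that the set where $f$ has no finite or infinite derivative is not $\sigma$-finite for $\cH^{\delta^2}$. The exponent $\delta^2$ cannot be increased.

\subsection*{\emph{The self-similar case with overlaps}}
Consider similarities with contraction ratios $r_a$ and similarity dimension $\delta<1$, and let $\mu$ be the self-similar measure with weights $r_a^{\delta}$. Assume exponential separation, which holds whenever the parameters are algebraic and there are no exact overlaps \cite{Ho}. Then the formula of Darst and Falconer remains valid:
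\[
\dim_H\Lambda^{\alpha}=\delta^{2}/\alpha\qquad\text{for }\delta<\alpha\le1 .
\]
Indeed, by \cite[Theorem 6.6]{Sh} we have $\tau(q)=\delta(q-1)$ for all $q>1$. So $F$ is H\"older of every order less than $\delta$, and (B) gives the lower bound. On the other hand, $\mu(B(x,r))\ge c\,r^{\delta}$ for $x\in\cL$ and $r\le1$. This implies that $s_\alpha\le\delta$, and that for each interval $B$ the set $\cL\cap F^{-1}(B)$ is covered by boundedly many intervals of length $|B|^{1/\delta}$. By \eqref{range}, $\dim_H\Lambda^\alpha\le\delta\dim_HF(\Lambda^\alpha)\le\delta^2/\alpha$.

\subsection*{\emph{The slippery case}}
If a singular Gibbs measure has an interval as its support, then
\[
\dim_H\Delta_\sim=\dim_HF(\Delta_\sim)=\inf_{0<q\le1}(q-\tau(q)).
\]
This covers every singular Bernoulli convolution, biased or not, with parameter in $[1/2,1)$. For exponentially separated self-similar measures, $\tau$ has been computed on $[0,1]$ by Barral and Feng \cite{BF}. Some restriction is needed in \eqref{domain}, since in the range considered in \cite{KS09} the dimension of $\Lambda^\alpha$ also depends on the behaviour of $\mu$ at the ends of $\cL$. For general overlapping systems in that range we determine only the dimension of the image.

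\section{Preliminaries}

For an interval $J$ we write $|J|$ for its length and $cJ$ for the concentric interval of length $c|J|$. Balls are closed, $\lambda_E$ is normalised Lebesgue measure on $E$, and $f\nu$ is the image of a measure $\nu$ under a map $f$. Constants implied by $\ll$ and $\asymp$ may depend on $\mu$, on the system, on the exponents and on the index $m$ introduced below. They do not depend on points, intervals, words or scales. For a fixed $\alpha>0$ we put
\[
\kappa(J):=\min\{|J|^{\alpha},\mu(J)\}.
\]

\subsection{Difference quotients of singular distribution functions}

For $m\in\N$ consider the relatively open subsets of $[0,1]$ given by
\begin{align*}
U_m&:=\{x:\ |F(y)-F(x)|<|y-x|^{\alpha}/m\ \text{ for some }y\in[0,1]\},\\
V_m&:=\{x:\ |F(y)-F(x)|>m|y-x|^{\alpha}\ \text{ for some }y\in[0,1]\}.
\end{align*}
Define $U_m^{+}\subset U_m$ and $V_m^{+}\subset V_m$ by requiring in addition that $y>x$.

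\begin{lem}\label{lem:UV}
We have $\bigcap_m(U_m\cap V_m)\subset\Lambda^{\alpha}$. At each point of $\bigcap_m(U^{+}_m\cap V^{+}_m)$ the lower and upper right $\alpha$-H\"older derivatives of $F$ are $0$ and $\infty$. If $\mu\perp\cH^{\alpha}$, then $\mu(V_m^{+})=1$ for all $m$.
\end{lem}

\begin{proof}
Points $y_m$ witnessing $x\in V_m$ must tend to $x$. Points $y_m$ witnessing $x\in U_m$ satisfy $F(y_m)\to F(x)$. So either they tend to $x$, or $F$ is constant between $x$ and one of their accumulation points $y\ne x$. In both cases the lower derivative is $0$. This gives the first two assertions.

Let $E:=[0,1]\setminus V_m^{+}$. If a closed interval $J$ meets $E$, then the definition of $E$, applied at $\min(J\cap E)$, gives $\mu(J\cap E)\le m|J|^{\alpha}$. So $\mu|_E$ vanishes on $\cH^{\alpha}$-null sets, and $\mu(E)=0$.
\end{proof}

\begin{lem}\label{lem:sun}
Let $\mu$ be singular, let $0\le a<b<c\le1$ and $\theta>0$. Then the set
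\[
S:=\{x\in[a,c):\ F(y)-F(x)<\theta(y-x)\ \text{ for some }y\in(x,c]\}
\]
satisfies $\mu(S)\ge\min\{\mu([a,b]),\theta(c-b)\}$.
\end{lem}

\begin{proof}
The set $S$ is open in $[a,c)$. It has full Lebesgue measure there, because $F'=0$ almost everywhere. If $[a,b)\subset S$, we are done. Otherwise choose $a'\in[a,b)\setminus S$. The components $(a_i,b_i)$ of $S\cap(a',c)$ have total length $c-a'\ge c-b$. Since $a_i\notin S$, we have $F(b_i)-F(a_i)\ge\theta(b_i-a_i)$. Now sum over $i$.
\end{proof}

To pass to the range of $F$, we associate with each open $G\subset[0,1]$ the open set
\[
\hat G:=[0,1]\setminus F(\cL\setminus G).
\]
We have $F(\cL)=[0,1]$ and $F\mu=\lambda_{[0,1]}$, and $F^{-1}(F(x))=\{x\}$ for all but countably many $x\in\cL$. Hence, for intervals $Q$ and open sets $G,G_m$,
\begin{equation}\label{hat}
\lambda(\hat G\cap F(Q))=\mu(G\cap Q)\qquad\text{and}\qquad\bigcap_m\hat G_m\subset F\Big(\cL\cap\bigcap_mG_m\Big).
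\end{equation}

\begin{cor}\label{cor:sun}
Let $\mu$ be singular and $\alpha\le1$. For each closed interval $Q\subset[0,1]$ there is a compact set $E_Q\subset\hat U_m\cap F(Q)$ with $\lambda(E_Q)\ge\kappa(Q)/(4m)$.
\end{cor}

\begin{proof}
Let $Q=[a,c]$ have positive mass, and let $b$ divide this mass into halves. By symmetry we may assume that $c-b\ge|Q|/2$. For $\theta=|Q|^{\alpha-1}/m$ the set $S$ of Lemma~\ref{lem:sun} lies in $U_m$. So $\mu(U_m\cap Q)\ge\kappa(Q)/(2m)$, and the claim follows from \eqref{hat}.
\end{proof}

\subsection{Intersections of open sets}\label{sec:int}

We shall repeatedly move the mass of a non-atomic measure $\nu$ as follows. Let $B$ run through finitely many non-overlapping intervals, and let $\rho_B$ be a probability measure on $B$. Then for every interval $J$,
\begin{equation}\label{move}
\sum_B\nu(B)\rho_B(J)\le\nu(J)+8\max_B\nu(B)\rho_B(J).
\end{equation}
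Indeed, the terms with $B\subset J$ contribute at most $\nu(J)$, and any other $B$ which meets $J$ contains an endpoint of $J$. In the same way, \eqref{move} holds if the intervals belong to one family $\cD_n$ and $\rho_B$ is only assumed to be carried by $3B$.

\begin{defn*}
Let $X\subset[0,1]$ be compact and let $\phi$ be a continuous gauge. Let $\cM$ be a non-empty family of probability measures on $X$, each of which satisfies $\nu(J)=o(\phi(|J|))$ uniformly as $|J|\to0$. A relatively open set $G\subset X$ is \emph{$(\cM,\phi)$-accessible} if for all $\nu\in\cM$ and $\epsilon>0$ there is $\nu'\in\cM$ whose support lies in $G$ and in the $\epsilon$-neighbourhood of $\supp\nu$, such that
\[
\nu'(J)\le\nu(J)+\epsilon\phi(|J|)\qquad\text{for all intervals }J\subset[0,1].
\]
\end{defn*}

\begin{lem}\label{lem:acc}
A countable intersection of $(\cM,\phi)$-accessible sets is not $\sigma$-finite for $\cH^{\phi}$.
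\end{lem}

\begin{proof}
Let the sets be $G_1,G_2,\ldots$, and take any $\nu_0\in\cM$. Obtain $\nu_m$ from $\nu_{m-1}$ by using the accessibility of $G_m$ with $\epsilon=\epsilon_m$, where $\epsilon_1=1$ and
\[
0<2\epsilon_{m+1}<\min\{\epsilon_m,\dist(\supp\nu_m,X\setminus G_m)\}.
\]
Any weak limit point $\nu$ of $(\nu_m)$ is a probability measure on $\bigcap_mG_m$. It satisfies $\nu(J)\le\nu_m(J)+\epsilon_m\phi(|J|)$ for all $m$ and $J$. So $\nu(J)=o(\phi(|J|))$ uniformly, and therefore $\nu$ vanishes on every set of finite $\cH^{\phi}$-measure.
\end{proof}

Let $\cM_0$ be the family of probability measures on $[0,1]$ with bounded density. If $\phi$ is a modulus, then every open $G\subset[0,1]$ of full Lebesgue measure is $(\cM_0,\phi)$-accessible. To see this, restrict $\nu$ to a compact subset of $G$ of almost full mass, normalise, and use $\phi(t)\ge t$ for $t\le1$. By Lemma~\ref{lem:UV} and \eqref{hat}, this applies to $\hat{V_m^{+}}$ and $\hat V_m$ whenever $\mu\perp\cH^\alpha$.

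\begin{cor}\label{cor:acc}
Let $X\subset[0,1]$ be compact and non-empty, let $G_m\subset X$ be relatively open, and let $s>0$. Suppose that for all $m\in\N$, $x\in X$ and $0<r<1$ the set $G_m\cap B(x,r)$ carries a probability measure $\rho$ with
\begin{equation}\label{loc}
\rho(J)\le C_m(|J|/r)^{s}\qquad\text{for all intervals }J,
\end{equation}
where $C_m$ is independent of $x$ and $r$. Then $\dim_H\bigcap_mG_m\ge s$.
\end{cor}

\begin{proof}
After doubling $C_m$ we may assume that $\supp\rho\subset G_m$. Let $\cM$ consist of the probability measures on $X$ with $\nu(J)=O(|J|^{s})$, and let $\phi(u):=u^{t}$ with $0<t<s$. Fix $m$ and $\nu\in\cM$, and let $r=2^{-n}$. For each $Q\in\cD_n$ with $\nu(Q)>0$ take a measure $\rho_Q$ as in \eqref{loc}, with $x\in Q\cap\supp\nu$. By \eqref{move}, the measure $\nu':=\sum_Q\nu(Q)\rho_Q$ satisfies
\[
\nu'(J)\le\nu(J)+C\min\{r,|J|\}^{s}\le\nu(J)+Cr^{s-t}|J|^{t},
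\]
with $C$ independent of $n$. Thus $\nu'\in\cM$, and letting $n\to\infty$ shows that $G_m$ is $(\cM,\phi)$-accessible. Now apply Lemma~\ref{lem:acc} and let $t\to s$.
\end{proof}

\subsection{Gibbs measures with overlaps}

In this subsection $\mu$ is a Gibbs measure for a conformal system. For a finite word $w$, let $f_w$ be the corresponding composition, and let $p_w>0$ be the mass of the cylinder $[w]\subset A^{\N}$. The only consequence of the Gibbs property we need is $p_{wv}\asymp p_wp_v$. For $0<r\le1$ let $W_r$ be the set of words $w$ with $|f_w([0,1])|\le r$ which have no proper prefix with this property. The corresponding cylinders partition $A^{\N}$. Together with bounded distortion, this gives
\begin{equation}\label{self}
\mu\asymp\sum_{w\in W_r}p_w\,f_w\mu,\qquad\text{and}\qquad|f_w'|\asymp r\quad\text{for }w\in W_r .
\end{equation}
Note that $\mu$ has no atoms. Indeed, there are two words of the same length $n$ whose maps have disjoint images. So for some $c>0$ and every $x$, the words $w$ of length $kn$ with $x\in f_w([0,1])$ have total mass at most $(1-c)^{k}$.

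In place of the moment sums we use the truncated sums
\[
Z_n(b):=\sum_{Q\in\cD_n}\min\{1,\mu(Q)/b\},\qquad b>0 .
\]

\begin{lem}\label{lem:super}
There is $c_0>0$ such that for all $n,k\ge0$, $a,b>0$ and $Q\in\cD_n$,
\[
\sum_{P\in\cD_{n+k},\ P\subset3Q}\min\Big\{1,\frac{\mu(P)}{ab}\Big\}\ \ge\ c_0\min\Big\{1,\frac{\mu(Q)}{a}\Big\}\,Z_k(b).
\]
\end{lem}

\begin{proof}
Assume that $\mu(Q)>0$, and consider the words $w\in W_{2^{-n}}$ for which $f_w([0,1])$ meets $Q$. These images lie in $3Q$, and the weights $p_w$ have a sum $p\ge\mu(Q)$. With $t_w:=p_w/p$, \eqref{self} gives $\mu\gg\mu(Q)\sum_wt_wf_w\mu$. The function $g(t):=\min\{1,t/b\}$ is concave, and $\min\{1,uv\}\ge\min\{1,u\}\min\{1,v\}$. Hence
\[
\min\Big\{1,\frac{\mu(P)}{ab}\Big\}\gg\min\Big\{1,\frac{\mu(Q)}{a}\Big\}\sum_wt_w\,g(f_w\mu(P)).
\]
For fixed $w$, each $P\in\cD_{n+k}$ meets $f_w(R)$ for boundedly many $R\in\cD_k$. Since $g$ is non-decreasing and subadditive,
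\[
Z_k(b)=\sum_{R\in\cD_k}g(\mu(R))\le\sum_{R\in\cD_k}\ \sum_{P\cap f_w(R)\ne\emptyset}g(f_w\mu(P))\ll\sum_{P\subset3Q}g(f_w\mu(P)).
\]
The two estimates together prove the lemma.
\end{proof}

\begin{prop}\label{prop:leg}
For every $\alpha>0$ we have $\lim_{n}\frac1n\log_2Z_n(2^{-n\alpha})=s_\alpha$. In particular, $s_\alpha\le\min\{1,\alpha\}$.
\end{prop}

\begin{proof}
Summing over $Q$ in Lemma~\ref{lem:super} gives $Z_{n+k}(ab)\ge(c_0/3)Z_n(a)Z_k(b)$. By Fekete's lemma, the limit $z(\theta):=\lim_n\frac1n\log_2Z_n(2^{-n\theta})$ exists for each $\theta\ge0$. The function $z$ is non-decreasing and $1$-Lipschitz, with $z(0)=0$ and $z\le1$. Taking $k=n$, $a=2^{-n\theta}$ and $b=2^{-n\theta'}$ shows that $z$ is concave.

Let $0<q\le1$. Since $\min\{1,t\}\le t^{q}$, we have $z(\alpha)\le\alpha q-\tau(q)$. Thus $z(\alpha)\le s_\alpha$. For the converse, fix $\epsilon>0$. For each integer $0\le j\le1/(q\epsilon)$, at most $Z_n(2^{-n(j+1)\epsilon})$ intervals $Q\in\cD_n$ satisfy $2^{-n(j+1)\epsilon}<\mu(Q)\le2^{-nj\epsilon}$. The remaining intervals contribute at most $1$ to $\sum_Q\mu(Q)^q$. Letting $n\to\infty$ and then $\epsilon\to0$, we obtain
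\[
-\tau(q)\le\sup_{\theta\ge0}\,(z(\theta)-q\theta).
\]
Let $q_0\in[0,1]$ be the slope of a supporting line of $z$ at $\alpha$. If $q_0>0$, then for $q=q_0$ the supremum is attained at $\theta=\alpha$, so $s_\alpha\le z(\alpha)$. If $q_0=0$, then $-\tau(q)\le z(\alpha)$ for all $q\in(0,1]$, and we let $q\to0$.
\end{proof}

The next proposition provides a measure which satisfies a Frostman condition in the domain and in the range of $F$ at the same time.

\begin{prop}\label{prop:frost}
For $0<s<s_\alpha$ there is a probability measure $\nu$ on $\cL$ such that $\nu(J)\ll\kappa(J)^{s/\alpha}$ for all intervals $J$.
\end{prop}

\begin{proof}
Fix $t\in(s,s_\alpha)$, and then $k\geq1$ with $c_0Z_k(2^{-k\alpha})\ge3\cdot2^{kt}$. Put $v(Q):=\min\{1,\mu(Q)/|Q|^{\alpha}\}$. Define a Markov chain of intervals $Q_j\in\cD_{jk}$ as follows. Let $Q_0:=[0,1]$. Given $Q_j$, choose $Q_{j+1}$ among the $P\in\cD_{(j+1)k}$ contained in $3Q_j$, with probability proportional to $v(P)$. By Lemma~\ref{lem:super}, the transition from $Q$ to $P$ has probability at most $v(P)/(3\cdot2^{kt}v(Q))$. Each $P$ can be reached from at most three intervals $Q$. By induction, and since $t\le\alpha$,
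\[
\mathbb P(Q_j=Q)\le|Q|^{t}v(Q)\le\kappa(Q)^{t/\alpha}\qquad\text{for }Q\in\cD_{jk}.
\]
The intervals $Q_j$ have positive mass and converge to a point of $\cL$, which lies in $5Q_j$ for every $j$. Let $\nu$ be the law of this point.

Given an interval $I\subset[0,1]$, choose $j$ with $2^{-jk}\le|I|<2^{-(j-1)k}$. There are boundedly many $Q\in\cD_{jk}$ for which $5Q$ meets $I$, and all of them lie in $7I$. Hence $\nu(I)\ll\kappa(7I)^{t/\alpha}$. In particular $\nu$ has no atoms. Finally, the interior of an interval $J\subset[0,1]$ is the union of intervals $I$ with $7I\subset\overline J$, two of each length $(3/4)^{i}|J|/8$, $i\ge0$. Therefore
\[
\nu(J)\ll\sum_I\kappa(7I)^{t/\alpha}\le\kappa(J)^{s/\alpha}\sum_I|7I|^{t-s}\ll\kappa(J)^{s/\alpha}.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}

In (A), statement (iii) follows by applying (ii) to $-F$. The final assertion of (A) follows in the same way, since (i) holds for $\phi=\omega$. Section~\ref{sec:up} contains the implication (iii)$\Rightarrow$(i) and the upper bounds in (C). Section~\ref{sec:low} contains the implication (i)$\Rightarrow$(ii), part (B), and the lower bounds in (C). We use freely that a modulus satisfies $\omega(\theta t)\ge\theta\omega(t)$ for $\theta\le1$, and the reverse inequality for $\theta\ge1$.

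\subsection{The upper bounds}\label{sec:up}

\subsubsection*{Part \textup{(A)}}
Assume that the series in (i) converges. We construct a singular distribution function in $C^{\omega}$ with $\cH^{\phi\circ\omega}(\Delta_\sim)=0$.

Let $u_k$ be the power of $2$ with $\omega(\ell_k)/2<u_k\le\omega(\ell_k)$. By \eqref{osk} we have $u_{k+1}\le u_k/2$, $\ell_{k+1}\le\ell_k/4$ and $\sum_k\ell_k/u_k<\infty$. So the grids $P_k:=u_k\Z\cap[0,1]$ are nested, and there is a finite measure $\gamma$ obtained by placing, for each $k\ge0$, the mass $\ell_k$ at every point of $P_k$. Define
\[
F(x):=\min\{y\in[0,1]:\ \gamma([0,y])\ge x\}\qquad\text{for }0\le x\le\gamma([0,1]).
\]
Rescaling the domain to $[0,1]$ affects none of the claims, so we omit it. The function $F$ is continuous and non-decreasing, and it maps Lebesgue measure to $\gamma$. It is singular, because $\gamma$ is purely atomic. If $y=F(x)<y'=F(x')$, then
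\begin{equation}\label{inv}
\gamma((y,y'))\le x'-x\le\gamma([y,y']).
\end{equation}

We first check that $F\in C^\omega$. Let $u:=y'-y$, and choose $k$ with $4u_{k+1}\le u<4u_k$. Counting the points of $P_{k+1}$ in $(y,y')$ gives $x'-x\ge u\ell_{k+1}/(2u_{k+1})\ge\ell_{k+1}$. At $t=\ell_{k+1}$, one of the two inequalities in \eqref{osk} is an equality. If it is the first, then $\omega(x'-x)\ge\omega(\ell_k)/2\ge u/8$. If it is the second, then $x'-x\ge\theta\ell_k$ with $\theta:=u/(4\omega(\ell_k))\le1$, and so $\omega(x'-x)\ge u/4$. Hence $F\in C^{\omega}$.

Next, let
\[
N:=\bigcup_{L\in\N}\{y\in[0,1]:\ \dist(y,P_k)<L\ell_k\ \text{ for infinitely many }k\}.
\]
Since $\#P_k\le4/\omega(\ell_k)$, the convergence of the series gives $\cH^{\phi}(N)=0$. Let $y=F(x)\notin N$, so that $y$ lies in no $P_k$. Fix $L$, and consider $\gamma(B(y,u))$ for small $u$. The levels $k$ with $u_k\le u$ contribute at most $3u\sum_{u_k\le u}\ell_k/u_k=o(u)$. A level with $u_k>u$ contributes at most $2\ell_k$, and once $u$ is small enough it contributes only if $L\ell_k\le u$. Together these levels contribute at most $4u/L$. As $L$ is arbitrary, $\gamma(B(y,u))=o(u)$, and \eqref{inv} gives $F'(x)=\infty$. Thus $\Delta_\sim\subset\cL\cap F^{-1}(N)$.

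It remains to pull back coverings. Let $B\subset[0,1]$ be an interval of length $u$, where $u_{k+1}<u\le u_k$. Removing the points of $P_k$ from $B$ leaves at most three intervals $B'$. Each of them satisfies
\[
|F^{-1}(B')|=\gamma(B')\le\sum_{j>k}\frac{2u}{u_j}\,\ell_j\le\frac{8u}{\omega(\ell_{k+1})}\,\ell_{k+1}.
\]
The last fraction exceeds $1$, so $\omega(|F^{-1}(B')|)\le8u$ and $\phi\circ\omega(|F^{-1}(B')|)\le8\phi(u)$. Each removed point has at most two preimages in $\cL$. It follows that $\cH^{\phi\circ\omega}(\Delta_\sim)\le24\,\cH^{\phi}(N)=0$. This proves (iii)$\Rightarrow$(i).

\subsubsection*{Part \textup{(C)}}
For $c>0$ let $\cD_n(c):=\{Q\in\cD_n:\mu(Q)\ge c|Q|^{\alpha}\}$. By Proposition~\ref{prop:leg},
\begin{equation}\label{count}
\#\cD_n(c)\le\max\{1,1/c\}\,Z_n(2^{-n\alpha})=2^{n(s_\alpha+o(1))}.
\end{equation}
Let $H$ be the set of points at which the upper $\alpha$-H\"older derivative of $F$ is positive. For each $x\in H$ there is a rational $c>0$ such that, for infinitely many $n$, we have $x\in3Q$ for some $Q\in\cD_n(c)$. Hence
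\begin{equation}\label{H}
\dim_H\Lambda^{\alpha}\le\dim_HH\le s_\alpha .
\end{equation}

Now let $x\in\Lambda^{\alpha}$. For $h>0$ let $R_-(h)$ and $R_+(h)$ be the smaller and the larger of the two numbers $|F(x\pm h)-F(x)|/h^{\alpha}$. Choose a rational $c$ with
\[
\liminf_{h\to0}R_-(h)<c<\limsup_{h\to0}R_+(h).
\]
The sets $\{R_->c\}$ and $\{R_+<c\}$ are open and disjoint, and neither contains an interval $(0,h_0)$. By connectedness, there are arbitrarily small $h$ with $R_-(h)\le c\le R_+(h)$. For such an $h$ let $2^{-n}\le h<2^{1-n}$. On one side of $x$ we find a point $p\in2^{-n}\Z$ with $|p-x|\le h$ and
\[
|F(x)-F(p)|\le c\,2^{(1-n)\alpha}.
\]
On the other side we find an element of $\cD_n(c/3)$ within distance $2^{2-n}$ of $p$. By \eqref{count}, there are at most $2^{n(s_\alpha+o(1))}$ points $p\in2^{-n}\Z$ with the latter property. Thus $F(\Lambda^\alpha)$ is contained in a countable union of limsup sets, each formed from $2^{n(s_\alpha+o(1))}$ intervals of length $O(2^{-n\alpha})$ at stage $n$. Consequently $\dim_HF(\Lambda^{\alpha})\le s_\alpha/\alpha$.

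\subsection{The lower bounds}\label{sec:low}

\subsubsection*{Part \textup{(A)}}
Assume (i), and let $\alpha=1$. We first transfer the divergence to the dyadic scales $r_n:=2^{-n}$. The piecewise linear function which agrees with $\phi$ at these points is concave, and lies between $\phi/2$ and $\phi$. Writing it in terms of the jumps of its slope, we find $a_n\ge0$ such that
\begin{equation}\label{rep}
\phi(t)/2\le\sum_{n\ge0}a_n\min\{t,r_n\}\le\phi(t)\qquad\text{for }0\le t\le1 .
\end{equation}
By \eqref{osk} we have $\sum_k\min\{\ell_k,r\}/\omega(\ell_k)\le4r/\omega(r)$, since the terms with $\ell_k\le r$ and those with $\ell_k>r$ are each dominated by a geometric series. So the numbers $b_n:=a_nr_n/\omega(r_n)$ satisfy
\begin{equation}\label{div}
8\sum_nb_n\ge\sum_k\phi(\ell_k)/\omega(\ell_k)=\infty .
\end{equation}

Let $\mu$ be singular, with $|F(x)-F(y)|\le C\omega(|x-y|)$ for some $C\ge1$. We claim that $\hat{U_m^{+}}$ is $(\cM_0,\phi)$-accessible. Let $\nu\in\cM_0$ have density at most $M$. For large $n$, divide $[0,1]$ into closed intervals $B$ with $2C\omega(r_n)\le|B|\le4C\omega(r_n)$. Given $B$, choose $a<b<c$ which $F$ maps to the left endpoint, the midpoint and the right endpoint of $B$. Then
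\[
C\omega(c-b)\ge|B|/2\ge C\omega(r_n)\qquad\text{and}\qquad\mu([a,b])=|B|/2\ge r_n .
\]
In particular $c-b\ge r_n$. By Lemma~\ref{lem:sun} with $\theta=1/m$ and by \eqref{hat}, there is a compact set $E_B\subset\hat{U_m^{+}}\cap B$ with $\lambda(E_B)\ge r_n/(2m)$. By \eqref{move}, the measure $\nu_n:=\sum_B\nu(B)\lambda_{E_B}\in\cM_0$ satisfies
\[
\nu_n(J)\le\nu(J)+64\,CMm\,\frac{\omega(r_n)}{r_n}\min\{|J|,r_n\}.
\]
We now average over many scales. Put $S:=\sum_{n=n_1}^{n_2}b_n$ and $\nu':=S^{-1}\sum_{n=n_1}^{n_2}b_n\nu_n$. By \eqref{rep},
\[
\nu'(J)\le\nu(J)+64\,CMm\,S^{-1}\phi(|J|).
\]
The support of $\nu'$ lies in $\hat{U_m^{+}}$ and within distance $4C\omega(r_{n_1})$ of $\supp\nu$. Choose first $n_1$ large and then, by \eqref{div}, $n_2$ so that $S$ is large. This proves the claim.

The sets $\hat{V_m^{+}}$ are accessible as well. Let $Y:=\cL\cap\bigcap_m(U_m^{+}\cap V_m^{+})$. By Lemma~\ref{lem:acc} and \eqref{hat}, $F(Y)$ is not $\sigma$-finite for $\cH^{\phi}$. Since $\cH^{\phi}(F(E))\le C\,\cH^{\phi\circ\omega}(E)$ for every $E\subset[0,1]$, we conclude that
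\begin{equation}\label{Y}
Y\ \text{is not $\sigma$-finite for }\cH^{\phi\circ\omega}.
\end{equation}

To deduce (ii), let $f\in C^{\omega}$ satisfy $f'\ge0$ almost everywhere, and suppose that $f(a)>f(b)$ for some $a<b$. Put $g:=-f$ and $g^{*}(x):=\max_{[a,x]}g$ for $x\in[a,b]$. Then $g^{*}$ is non-decreasing and non-constant, with modulus of continuity $O(\omega)$. It is locally constant outside the closed set $R:=\{g^{*}=g\}$, and $(g^{*})'=g'\le0$ almost everywhere on $R$. So a positive affine function of $g^{*}$, extended by constants, is a singular distribution function $F\in C^{\omega}$ with $\cL\subset R$.

Let $x$ belong to the set $Y$ associated with this $F$. Then $x<b$, and $g(y)-g(x)\le g^{*}(y)-g^{*}(x)$ for $x<y\le b$. By Lemma~\ref{lem:UV}, the lower right derivative of $g$ at $x$ is at most $0$. On the other hand, if $g^{*}(y)-g^{*}(x)>L(y-x)>0$, then there is $y'\in(x,y]$ with $g(y')=g^{*}(y)$, and hence $g(y')-g(x)>L(y'-x)$. So the upper right derivative of $g$ at $x$ is $+\infty$. Thus $f$ has no finite or infinite right derivative at any point of $Y$. In view of \eqref{Y}, this proves (ii).

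\subsubsection*{Part \textup{(B)}}
Fix $0<\sigma<\sigma'<\delta/\alpha$, and let $\phi(t):=t^{\sigma}$. We show that $\hat U_m$ is $(\cM_0,\phi)$-accessible. By assumption, $\mu$-almost every point is the centre of arbitrarily short closed intervals $Q\subset[0,1]$ with $0<\mu(Q)\le|Q|^{\alpha\sigma'}$. Their images $B=F(Q)$ form a Vitali cover of $\lambda$-almost all of $[0,1]$, and $\kappa(Q)\ge|B|^{1/\sigma'}$.

Let $\nu\in\cM_0$ have density at most $M$, and let $0<\epsilon<1/2$. Choose finitely many disjoint intervals $B=F(Q)$ from this cover, of length less than $\epsilon$ and of total $\nu$-mass at least $1-\epsilon$. For the sets $E_Q$ of Corollary~\ref{cor:sun} we have
\[
\nu(B)\lambda_{E_Q}(J)\le M|B|\big(4m|J|\,|B|^{-1/\sigma'}\big)^{\sigma}\le4mM\epsilon^{1-\sigma/\sigma'}|J|^{\sigma}.
\]
Let $\nu'$ be the normalisation of $\sum_B\nu(B)\lambda_{E_Q}$. By \eqref{move},
\[
\nu'(J)\le\nu(J)+\big(2\epsilon M+64\,mM\epsilon^{1-\sigma/\sigma'}\big)|J|^{\sigma}.
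\]
Letting $\epsilon\to0$ shows that $\hat U_m$ is accessible, and so is $\hat V_m$. Lemmas~\ref{lem:acc} and~\ref{lem:UV} together with \eqref{hat} give $\dim_HF(\Lambda^{\alpha})\ge\sigma$. This proves the first assertion. If $F$ is $\delta$-H\"older, then the hypothesis on local dimensions holds, and $\dim_H\Lambda^{\alpha}\ge\delta\dim_HF(\Lambda^{\alpha})\ge\delta^{2}/\alpha$.

\subsubsection*{Part \textup{(C)}}
Fix $0<s<s'<s_\alpha$, and put $\sigma:=s/\alpha<1$. By Proposition~\ref{prop:frost} there is a probability measure $\nu$ on $\cL$ with
\begin{equation}\label{nu}
\nu(J)\ll\kappa(J)^{s'/\alpha}\le\kappa(J)^{\sigma}.
\end{equation}
We apply Corollary~\ref{cor:acc} once in the range and once in the domain.

\medskip
\noindent\emph{Formula \eqref{range}.} Here $\alpha\le1$. By Corollary~\ref{cor:acc}, Lemma~\ref{lem:UV} and \eqref{hat}, it suffices to prove the following. For every closed interval $B\subset[0,1]$, each of the sets $\hat U_m\cap B$ and $\hat V_m\cap B$ carries a probability measure $\rho$ with $\rho(J)\ll(|J|/|B|)^{\sigma}$. For $\hat V_m$ we can take $\rho=\lambda_B$.

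For $\hat U_m$, let $I:=F^{-1}(B)\cap[0,1]$, so that $\mu(I)=|B|$. Since $\mu$ has no atoms, we can fix $r$ so small that the words $w\in W_r$ with $f_w([0,1])\subset I$ have total weight $p\ge|B|/2$. Summing over these words, put $\nu_I:=\sum_w(p_w/p)f_w\nu$. By \eqref{nu}, Jensen's inequality and \eqref{self},
\begin{equation}\label{jensen}
\nu_I(J)\ll\sum_w\frac{p_w}{p}\big(f_w\mu(J)\big)^{\sigma}\le\Big(\sum_w\frac{p_w}{p}f_w\mu(J)\Big)^{\sigma}\ll\Big(\frac{\mu(J)}{|B|}\Big)^{\sigma}.
\end{equation}
In particular, $F\nu_I(J)\ll(|J|/|B|)^{\sigma}$. By \eqref{nu} we also have $\nu_I(J)\ll(|J|/r)^{s'}$, so that $\nu_I(J)\le|J|^{s}\le(|J|^\alpha/|B|)^\sigma$ for all sufficiently short $J$. Combining this with \eqref{jensen}, we can divide $I$ into finitely many closed intervals $Q$ with
\[
\nu_I(Q)\ll(\kappa(Q)/|B|)^{\sigma}.
\]
Take $E_Q$ from Corollary~\ref{cor:sun}, and let $\rho:=\sum_Q\nu_I(Q)\lambda_{E_Q}$, the sum being over those $Q$ with $\nu_I(Q)>0$. This is a probability measure on $\hat U_m\cap B$. Applying \eqref{move} to $F\nu_I$ and the intervals $F(Q)$, we obtain
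\[
\rho(J)\le F\nu_I(J)+8\max_Q\nu_I(Q)\Big(\frac{4m|J|}{\kappa(Q)}\Big)^{\sigma}\ll\Big(\frac{|J|}{|B|}\Big)^{\sigma}.
\]
Hence $\dim_HF(\Lambda^{\alpha})\ge s/\alpha$, and \eqref{range} follows by letting $s\to s_\alpha$.

\medskip
\noindent\emph{Formula \eqref{domain}.} We verify \eqref{loc} on $X=\cL$ for the sets $U_m\cap\cL$ and $V_m\cap\cL$.

If $s_\alpha<\dim_H\cL$, then Frostman's lemma gives a probability measure $\eta$ on $\cL$ with $\eta(J)\ll|J|^{t}$ for some $t>s_\alpha$. In the other case let $\eta:=\lambda_{\cL}$ and $t:=1$. For $x\in\cL$ and $0<r\le1$ choose $w\in W_r$ with $x\in f_w(\cL)$, and put $\eta_{x,r}:=f_w\eta$. This probability measure is carried by $\cL\cap B(x,r)$, and since $t\ge s$,
\begin{equation}\label{eta}
\eta_{x,r}(J)\ll(|J|/r)^{s}.
\end{equation}
It is also carried by $U_m$. In the first case this follows from \eqref{H}, because $\cL\setminus U_m\subset H$ and $t>s_\alpha$. In the second case it holds because $F'=0$ almost everywhere and $\alpha\le1$. This settles $U_m$.

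For $V_m$ we first prove the following claim. \emph{For each dyadic interval $Q$ with $\mu(Q)>0$, the set $V_m\cap\cL\cap3Q$ carries a probability measure $\rho_Q$ with}
\begin{equation}\label{rhoQ}
\rho_Q(J)\ll|J|^{s}/\kappa(Q)^{\sigma}.
\end{equation}
Call a dyadic interval $P$ \emph{heavy} if $\mu(P)>2^{\alpha+1}m|P|^{\alpha}$. In that case $3P\cap[0,1]\subset V_m$, with one of the endpoints of $P$ as witness. For heavy $P$ let $\eta_P:=\eta_{x,|P|}$ for some $x\in P\cap\cL$. This measure is carried by $V_m\cap\cL\cap3P$. If $Q$ is heavy, take $\rho_Q:=\eta_Q$. Then \eqref{rhoQ} follows from \eqref{eta}, as $\kappa(Q)^\sigma\le|Q|^s$.

If $Q$ is not heavy, let $P$ run through its maximal heavy dyadic subintervals. They satisfy $\mu(P)\asymp|P|^{\alpha}$. They also carry all the mass of $Q$. Indeed, the restriction of $\mu$ to the rest of $Q$ gives mass $O(|R|^\alpha)$ to each dyadic interval $R$, and so vanishes because $\mu\perp\cH^{\alpha}$. Put
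\[
\rho_Q:=\frac{1}{\mu(Q)}\sum_P\mu(P)\eta_P .
\]
For $|J|>|Q|$ the bound \eqref{rhoQ} is trivial, so let $2^{-n-1}<|J|\le2^{-n}\le|Q|$. Only those $P$ for which $3P$ meets $J$ contribute to $\rho_Q(J)$. The ones with $|P|<2^{-n}$ lie in boundedly many intervals of $\cD_n$, none of which is heavy. Their total mass is therefore
\[
\ll\min\{|J|^{\alpha},\mu(Q)\}\le|J|^{s}\mu(Q)^{1-\sigma}.
\]
Among the others there are boundedly many of each length, and $|P|^{\alpha}\le\mu(Q)$. By \eqref{eta}, they give
\[
\sum_P\mu(P)\eta_P(J)\ll|J|^{s}\sum_P|P|^{\alpha-s}\ll|J|^{s}\mu(Q)^{1-\sigma}.
\]
Since $\mu(Q)\ge\kappa(Q)$, the claim follows.

Finally, let $x\in\cL$ and $0<r<1$, and choose $w\in W_{r/2}$ with $x\in f_w(\cL)$. By \eqref{nu} and \eqref{self} we have $f_w\nu(J)\ll(|J|/r)^{s}$, and also $f_w\nu(J)\le C_w\,\kappa(J)^{s'/\alpha}$ for a constant $C_w$ depending on $w$. As $s'>s$, for large $n$ every $Q\in\cD_n$ with $f_w\nu(Q)>0$ satisfies
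\[
f_w\nu(Q)\le\kappa(Q)^{\sigma}\qquad\text{and}\qquad3Q\subset B(x,r).
\]
Summing over these $Q$, put $\rho:=\sum_Qf_w\nu(Q)\rho_Q$. This is a probability measure on $V_m\cap\cL\cap B(x,r)$, and \eqref{move} and \eqref{rhoQ} give
\[
\rho(J)\ll(|J|/r)^{s}+|J|^{s}\ll(|J|/r)^{s}.
\]
Corollary~\ref{cor:acc} and Lemma~\ref{lem:UV} now yield $\dim_H\Lambda^{\alpha}\ge s$. Letting $s\to s_\alpha$ gives \eqref{domain}, and the Main Theorem is proved.\qed

\begin{thebibliography}{99}

\bibitem{Al} P.~C. Allaart, Differentiability and H\"older spectra of a class of self-affine functions, \emph{Adv. Math.} 328 (2018), 1--39.

\bibitem{BF} J. Barral and D.-J. Feng, On multifractal formalism for self-similar measures with overlaps, \emph{Math. Z.} 298 (2021), 359--383.

\bibitem{BS} J. Barral and S. Seuret, The singularity spectrum of the inverse of cookie-cutters, \emph{Ergodic Theory Dynam. Systems} 29 (2009), 1075--1095.

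\bibitem{BV} V. Beresnevich and S. Velani, A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures, \emph{Ann. of Math.} 164 (2006), 971--992.

\bibitem{Da} R. Darst, The Hausdorff dimension of the nondifferentiability set of the Cantor function is $[\ln(2)/\ln(3)]^2$, \emph{Proc. Amer. Math. Soc.} 119 (1993), 105--108.

\bibitem{Fa94} K.~J. Falconer, Sets with large intersection properties, \emph{J. London Math. Soc.} 49 (1994), 267--280.

\bibitem{Fa04} K.~J. Falconer, One-sided multifractal analysis and points of non-differentiability of devil's staircases, \emph{Math. Proc. Cambridge Philos. Soc.} 136 (2004), 167--174.

\bibitem{Ho} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy, \emph{Ann. of Math.} 180 (2014), 773--822.

\bibitem{JKPS} T. Jordan, M. Kesseb\"ohmer, M. Pollicott and B.~O. Stratmann, Sets of non-differentiability for conjugacies between expanding interval maps, \emph{Fund. Math.} 206 (2009), 161--183.

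\bibitem{KS08} M. Kesseb\"ohmer and B.~O. Stratmann, Fractal analysis for sets of non-differentiability of Minkowski's question mark function, \emph{J. Number Theory} 128 (2008), 2663--2686.

\bibitem{KS09} M. Kesseb\"ohmer and B.~O. Stratmann, H\"older-differentiability of Gibbs distribution functions, \emph{Math. Proc. Cambridge Philos. Soc.} 147 (2009), 489--503; arXiv:0711.4698.

\bibitem{KR} H. Koivusalo and M. Rams, Mass transference principle: from balls to arbitrary shapes, arXiv:1812.08557.

\bibitem{Os} K.~I. Oskolkov, Approximation properties of summable functions on sets of full measure, \emph{Mat. Sb.} 103 (1977), 563--589.

\bibitem{PS} Y. Peres and B. Solomyak, Existence of $L^q$ dimensions and entropy dimension for self-conformal measures, \emph{Indiana Univ. Math. J.} 49 (2000), 1603--1621.

\bibitem{Pe} T. Persson, A mass transference principle and sets with large intersections, arXiv:1911.10399.

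\bibitem{Sa} S. Saks, \emph{Theory of the Integral}, 2nd ed., Monografie Matematyczne 7, Warsaw, 1937.

\bibitem{SYL} Y. Shi, Z. Yang and J.~J. Luo, Local scaling and dimension distortion of generalized Cantor functions, arXiv:2608.22423.

\bibitem{Sh} P. Shmerkin, On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions, \emph{Ann. of Math.} 189 (2019), 319--391.

\bibitem{Tr} S. Troscheit, H\"older differentiability of self-conformal devil's staircases, \emph{Math. Proc. Cambridge Philos. Soc.} 156 (2014), 295--311.

\end{thebibliography}

\end{document}
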